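\documentclass[a4paper,11pt]{article}
\title{Classification of $\mathcal{AS}$-sets with a finite group action by additive invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{lem}[de]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\newcommand{\AS}{\mathcal{AS}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bl}{\mathrm{Bl}}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite group. We prove that additive invariants classify $G$-$\AS$-sets up to equivariant bijection with $\AS$-graph if and only if $|G|\leq 3$. For these groups, we obtain a complete system of invariants from the equivariant virtual Betti numbers and we compute the equivariant Grothendieck ring.
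\end{abstract}

\tableofcontents

\section{Introduction}

The virtual Poincar\'e polynomial $\beta$ of C. McCrory and A. Parusi\'nski \cite{MP1} is the additive extension of the mod $2$ Poincar\'e polynomial of compact nonsingular real algebraic varieties. It is defined on $\AS$-sets \cite{F1} and is preserved by bijections with $\AS$-graph \cite{MP2}. In \cite{F3}, G. Fichou proved the converse: two $\AS$-sets with the same virtual Poincar\'e polynomial are related by such a bijection. The corresponding cut-and-paste question of M. Larsen and V. Lunts for complex varieties \cite{LL} has a negative answer \cite{Bo}.

For $\AS$-sets with an action of a finite group $G$, equivariant virtual Betti numbers were constructed by G. Fichou \cite{F2} and, for another equivariant homology, by F. Priziac \cite{P1}. Theorem 5.12 of \cite{P1} provides an additive series $\beta(\,\cdot\,;G)\in\Z[[u]]$ which is preserved by equivariant homeomorphisms with $\AS$-graph and is the Poincar\'e series of the Borel construction on compact nonsingular sets. An extension to compact groups is announced in \cite{P2}. These results leave open whether such invariants determine a $G$-$\AS$-set.

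In this paper, we settle this question for every finite group: \emph{additive invariants classify $G$-$\AS$-sets up to equivariant bijection with $\AS$-graph if and only if $|G|\leq 3$} (theorem \ref{main}). For these groups we obtain a converse to Priziac's theorem (theorem \ref{complete}). If $Z_j$ denotes the $j$-sphere with the antipodal action, then
\begin{itemize}
\item for $|G|=2$, the polynomials $\beta(X^G)$ and $\beta(X\times Z_j;G)$, $j\geq0$, form a complete system of invariants, and no finite part of this system does;
\item for $|G|=3$, the polynomials $\beta(X^G)$, $\beta(X)$ and $\beta(X;G)$ form a complete system of invariants.
\end{itemize}
We also give a basis of the Grothendieck ring, without any localization, so that all additive invariants are known for these groups. When $|G|\geq4$, we construct sets of dimension at most three that no additive invariant distinguishes, although there is no equivariant bijection with $\AS$-graph between them. We do not compute the Grothendieck ring in that case.

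Fichou's converse rests on G. Mikhalkin's solution of the topological Nash conjecture \cite{Mi}, which followed the three-dimensional case \cite{AK,BeM}. Our main geometric result is an equivariant version (theorem \ref{blowclass}). It says in particular that connected closed $n$-manifolds with a nontrivial involution fall into $n+1$ classes under equivariant blowings-up and blowings-down. We use Mikhalkin's theorem throughout, and we borrow from these works the strategy of realizing surgeries by blowings-up and blowings-down. The induction leading from there to bijections is that of \cite{F3}. One of our counterexamples adapts the idea of counting non-ruled pieces, used by Q. Liu and J. Sebag \cite{LS}.

The paper is organized as follows. Section \ref{secAS} relates $G$-$\AS$-sets to smooth $G$-manifolds. Section \ref{secsurg} contains the tools comparing surgeries with blowings-up, and section \ref{secclass} proves the smooth classification. The complete invariants are given in section \ref{secinv} and the counterexamples in section \ref{secneg}.

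Unless otherwise stated, homology, cohomology, degrees and intersection numbers have coefficients in $\Z_2=\Z/2\Z$, maps are equivariant and submanifolds are invariant.

\section{$G$-$\AS$-sets and $G$-manifolds}\label{secAS}

\subsection{The Grothendieck ring and generic isomorphisms}

As in \cite{P1}, a $G$-$\AS$-set is a Boolean combination of semialgebraic arc-symmetric subsets of a real projective space, stable under a biregular action of $G$ on its Zariski closure. An \emph{$\AS$-bijection} will mean an equivariant bijection with $\AS$-graph. Such a map carries $\AS$-subsets to $\AS$-subsets \cite{KP}.

Let $K^G$ be the ring generated by the classes $[X]$ of $G$-$\AS$-sets up to $\AS$-bijection, with the relations $[X]=[Y]+[X\setminus Y]$ for $Y\subset X$. An $\AS$-bijection is a homeomorphism outside invariant $\AS$-subsets of smaller dimension. Hence the additive invariants of \cite{P1} are exactly the additive maps on $K^G$.

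We set $\LL=[\R]$ and $\Lambda=\Z[\LL]\cdot[G]\subset K^G$. The nonequivariant Grothendieck ring is $\Z[\LL]$ (\cite{F3}, Theorem 1.16), so $\Lambda$ contains all the classes $[G\times X]$. Note that $\beta$ is injective on $\Lambda$.

Two $G$-$\AS$-sets of dimension $n$ are \emph{generically isomorphic} if they are related by an $\AS$-bijection after removal of invariant $\AS$-subsets of dimension $<n$. By equivariant resolution of singularities \cite{BM} and Theorem 2.6 of \cite{Ku}, every $G$-$\AS$-set is generically isomorphic, through the resolution map, to a union of connected components of the real locus of a nonsingular projective $G$-variety. We call this union a \emph{smooth model}.

A \emph{$G$-manifold} will be a closed smooth manifold with a smooth action of $G$. It is diffeomorphic to an invariant Nash submanifold of a representation \cite{Ka}. Normalizing and resolving the Zariski closure, we may even assume that it is its own smooth model. Equivariant smooth maps can be approximated by equivariant Nash maps: approximate by polynomials, average over $G$ and apply a Nash tubular retraction. So a $G$-manifold defines a $G$-$\AS$-set, unique up to $\AS$-bijection, and its submanifolds are isotopic to Nash submanifolds.

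\begin{lem}\label{fibres}
Let $f:\Gamma\to M$ be a Nash map between $G$-manifolds of dimension $n$ which is a generic isomorphism. Then the fibres of $f$ are nonempty and connected, and $f$ is bijective over the complement of an invariant $\AS$-subset of dimension $\leq n-2$.
\end{lem}

\begin{proof}
The image of $f$ is closed and dense. If a fibre were disconnected, the preimage of a small ball would be the disjoint union of two nonempty open sets, proper over the ball. Each would have degree one by generic injectivity, and generic fibres would have at least two points, which is impossible. Finally, the union of the infinite fibres has dimension $<n$, so its image has dimension $\leq n-2$; take the Zariski closure of this image.
\end{proof}

Applying the lemma to a smooth model of the graph, we see that a generic isomorphism between $G$-manifolds matches their connected components equivariantly. In dimension one, it extends to a homeomorphism.

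\subsection{Blow-up equivalence}

\begin{de}
Two $G$-manifolds are equivalent, written $M\sim M'$, if they are joined by a sequence of diffeomorphisms, blowings-up and blowings-down along submanifolds. The equivalence is away from a subset $A$ if a neighbourhood of $A$ is left unchanged.
\end{de}

Equivalent $G$-manifolds are generically isomorphic. Moreover $[\Bl_CM]-[M]=[E]-[C]$, where $E$ is the exceptional divisor.

\begin{theo}[Mikhalkin \cite{Mi}]\label{mik}
For the trivial group, any two connected closed manifolds of the same dimension are equivalent.
\end{theo}

An equivalence is a diffeomorphism between dense open sets. So, if $M/G$ is connected, it can be chosen away from any given free orbit, by moving this orbit with an isotopy. We write $M\#P$ for a connected sum along a free orbit of discs, and $M\#_xP$ for a connected sum at a fixed point.

The sphere $S^n$ carries the trivial action, and $S^U$ is the one-point compactification of a representation $U$. When $|G|=2$, we denote by $\sigma$ the sign representation and by $R_n=S^{\R^{n-1}\oplus\sigma}$ the $n$-sphere with a reflection.

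\begin{lem}\label{elem}
\begin{enumerate}
\item If $P$ is connected, then $M\#(G\times P)\sim M$, and their classes agree modulo $\Lambda$.
\item If $U,U'\neq0$, then $S^U\times S^{U'}\sim S^{U\oplus U'}$ away from the origin. In particular $M\#_x(S^i\times R_{n-i})\sim M$ for $0<i<n$.
\item If $\phi$ is a nondegenerate indefinite quadratic form on $\R^{n+1}$, the quadric $\{\phi(x)=y^2\}\subset\PP(\R^{n+1}\oplus\sigma)$ is equivalent to $R_n$.
\end{enumerate}
\end{lem}

\begin{proof}
The first point follows from theorem \ref{mik}. For the second, the blowing-up of $S^U$ at infinity is $\PP(U\oplus\R)$. The blowing-up of $\PP(U\oplus\R)\times\PP(U'\oplus\R)$ along $\PP(U)\times\PP(U')$ is also that of $\PP(U\oplus U'\oplus\R)$ along $\PP(U)\sqcup\PP(U')$. For the third, projection from a fixed point identifies the blowing-up of this point with a blowing-up of $\PP(\R^n\oplus\sigma)$ along a smooth quadric of codimension two.
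\end{proof}

\begin{rem}\label{slide}
Let $M$ be a connected free $G$-manifold of dimension $\geq2$, and add to it an orbit of tubes $S^{n-1}\times[0,1]$. Sliding one foot of the tube next to the other shows that the result is $M\#(G\times P)$, where $P$ is a sphere bundle over the circle. So lemma \ref{elem} (1) applies to it.
\end{rem}

\section{Surgeries and blowings-up}\label{secsurg}

\subsection{Modification of a submanifold}

\begin{lem}\label{ambient}
Let $Y\subset M$ be a submanifold of positive dimension and codimension, with $Y/G$ connected. Suppose that the stabilizers act trivially on the fibres of its normal bundle $\nu$, or that $|G|=2$ and $Y\subset M^G$. If $Y\sim Y'$ away from an orbit $Gx$, then an equivalence of $M$ transforms $Y$ into a copy of $Y'$ with a product normal bundle $Y'\times U$. The modifications take place arbitrarily close to a compact subset of $Y\setminus Gx$.
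\end{lem}

\begin{proof}
For a hypersurface $D\subset Y$, let $\OO(D)$ be the associated line bundle; its square is trivial. We use three operations.

(a) \emph{If $\nu=\nu'\oplus\nu''$, we can replace $\nu$ by $(\nu'\otimes\OO(D))\oplus\nu''$.} Blowing up $D$ in $M$ leaves $Y$ unchanged and tensors $\nu$ with $\OO(D)$. The exceptional divisor contains the submanifold $\PP((\OO(D)\oplus\nu')_{|D})$, which meets $Y$ cleanly along $D$. Blowing it up tensors the second summand with $\OO(D)$ once more.

(b) \emph{We can replace $Y$ by $\Bl_CY$ and $\nu$ by its pull-back.} Blow up $C$ in $M$, then apply (a) to the whole normal bundle and to the exceptional divisor $E$ of $\Bl_CY$.

(c) \emph{If $Y=\Bl_CY_1$ and $\nu=Y\times U$, we can replace them by $Y_1$ and $Y_1\times U$.} This is a standard flip. By (a), change $\nu$ into $U\otimes\OO(E)$. Let $N$ be the normal bundle of $C$ in $Y_1$, and let $\ell$, $\ell'$ be the tautological bundles of $E=\PP(N)$ and $\PP(\R\oplus U)$. A neighbourhood of $E$ in $M$ is the total space of $\ell\otimes(\R\oplus U)$. Its blowing-up along $E$ is the total space of $\ell\otimes\ell'$, which blows down to the total space of $N\otimes\ell'$ over $C\times\PP(\R\oplus U)$. In the chart of points $y\otimes(1,v)$, with $y\in N$ and $v\in U$, the transform of $Y$ is $\{v=0\}$, so it is $Y_1$. The former normal coordinate is $y\otimes v$, and $y$ is the canonical section of $\OO(E)$. Hence the trivialization of $U\otimes\OO(E)$ given by this section on $Y\setminus E$ extends over $C$.

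By assumption, $\nu$ is a sum of bundles $\chi\otimes\xi$, where $\chi$ is a real character and the stabilizers act trivially on the fibres of $\xi$. A generic invariant section of $\xi$ is transverse to zero and does not vanish at $x$. Apply (b) to its zero set. The pull-back of $\xi$ then has $\OO(E)$ as a summand, which (a) makes trivial. By repetition, we replace $Y$ by an iterated blowing-up with a product normal bundle. Operations (b) and (c) now allow us to follow any equivalence leading to $Y'$.
\end{proof}

\subsection{Duals of a framed sphere}

Let $\dim M=n=p+q$ with $q\geq1$. A \emph{framed $p$-sphere} $S$ is the core $G\times S^p$ of an embedding of $G\times S^p\times D^q$ in $M$. We denote by $M_S$ the result of surgery on $S$. Surgery on the \emph{belt sphere} $G\times S^{q-1}\subset M_S$ gives back $M$. An equivalence of $M$ away from $S$ induces an equivalence of $M_S$, and does not change $[M]-[M_S]$.

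We write $s\in H^q_G(M)$ for the class of $S$ in Borel cohomology, and $\langle y,S\rangle\in\Z_2$ for the value of $y\in H^*_G(M)$ on $S/G$. If $|G|=2$, the generator of $H^1(BG)$ is denoted by $a$. We have $as=0$.

\begin{de}
Let $Y$ be a free $G$-manifold with $Y/G$ connected. It has height $0$ if it is of the form $G\times Y_0$. If $|G|=2$, its height is the largest $h$ such that $a^h\neq0$ in $H^*(Y/G)$. If $|G|=3$ and $Y$ is connected, its height is $1$.

A dual of $S$ is a map $f:Y\to M$, with $Y$ as above of dimension $q$, such that $f$ is transverse to $S$ and $f^{-1}(S)$ is a single orbit.
\end{de}

Duals are produced from homology as follows. By Thom's theorem, every homology class is represented by a map from a closed manifold. Two transverse intersection points with a connected submanifold of complementary dimension can be removed by inserting a tube along a path in this submanifold. In particular, $S$ has a dual as soon as $S/G$ has intersection number one with a cycle of the free part of $M/G$.

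\begin{lem}\label{embed}
Let $p\geq1$ and let $Y$ be a dual of $S$. Suppose that $Y$ has height $0$, or that $|G|=2$, or that $|G|=3$ and $M$ is free. After blowings-up away from $S$, there is an embedded dual of the same height.

If $G$ is trivial and $S$ lies in a hypersurface $F$, the centres and the embedded dual can be taken transverse to the preimages of $F$.
\end{lem}

\begin{proof}
We may assume that $M$ is its own smooth model and that $f$ is Nash. The Zariski closure $A$ of $f(Y)$ has dimension $q$. Take an equivariant embedded resolution of $A$ with centres lying over $\mathrm{Sing}\,A$ \cite{BM}. This set has dimension $<q$, so a small isotopy moves $S$ off it. The last assertion is obtained by taking a generic isotopy of the pair $(F,S)$.

By equivariant principalization, $f$ lifts to a map from an iterated blowing-up $Y''$ of $Y$ to the strict transform of $A$, and $Y$ is unchanged near $f^{-1}(S)$. A point of $f(Y)\cap S$ is a regular value of this map with a single preimage. Therefore the components of $Y''$ map with degree one onto distinct components of the real locus of the strict transform. Their union $Y'$ meets $S$ transversally in one orbit.

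This concludes the proof, except when $|G|=2$. In that case the maps $Y\leftarrow Y''\to Y'$ are injective in Borel cohomology, their Gysin maps being left inverses. So the same powers of $a$ vanish on $Y$ and on $Y'$. In particular $Y'$ has no fixed point, and it has the same height as $Y$.
\end{proof}

\begin{prop}\label{zero}
If $p\geq1$ and $S$ has a dual of height $0$, then $M\sim M_S$ and $[M]-[M_S]\in\Lambda$.
\end{prop}

\begin{proof}
By lemma \ref{embed}, theorem \ref{mik} and lemma \ref{ambient}, we may assume after an equivalence away from $S$ that the dual is an embedded $G\times S^q$ with trivial normal bundle. A neighbourhood of $S^p\cup S^q$ is then the complement of a disc in $S^p\times S^q$, and the surgery turns it into a disc. So $M=M_S\#(G\times S^p\times S^q)$, and lemma \ref{elem} (1) applies.
\end{proof}

\subsection{Null-homologous spheres and suspension}

We recall some elementary facts on a framed $p$-sphere $\Sigma$ in an $n$-manifold $N$ without boundary and without group action. The coefficients are either $\Z_2$ or a local system $\F_4$ with monodromy in $\F_4^\times$, trivial on $\Sigma$. Let $\mu$ be the meridian of $\Sigma$, which is the belt sphere in $N_\Sigma$.

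If $N$ is closed and $[\Sigma]\neq0$, a dual cycle shows that $\mu$ is null-homologous. Suppose on the contrary that $[\Sigma]=0$. Then a parallel copy of $\Sigma$ is homologous to $c\mu$ in $N\setminus\Sigma$. Here $c=0$ unless $n=2p+1$, in which case $c$ is the self-linking number. The linking pairing is hermitian, so $c\in\{0,1\}$. We call $\Sigma$ \emph{even} if $c=0$ and \emph{odd} if $c=1$. In the even case, capping off a null-homology gives a cycle of $N_\Sigma$ which meets $\mu$ once. In the odd case, $[\mu]=0$ in $N_\Sigma$.

\begin{lem}\label{double}
Let $\Sigma\subset N$ and $\Sigma_0\subset N_0$ be odd, and let $\Sigma'\subset N\#N_0$ be obtained by sliding $\Sigma$ over $\Sigma_0$. Then $\Sigma'$ is even. After surgery on $\Sigma'$, some cycle meets $\Sigma_0$ once, and surgery on $\Sigma_0$ gives $N_\Sigma\#(N_0)_{\Sigma_0}$.
\end{lem}

\begin{proof}
The sphere $\Sigma'$ is the connected sum of $\Sigma$ with a parallel copy of $\Sigma_0$. Its self-linking number is $1+1=0$ and it links $\Sigma_0$ once, so its capped null-homology is the required cycle. A handle slide does not change the result of the two surgeries.
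\end{proof}

\begin{ex}\label{quadric}
Let $Q_i$ be a closed tubular neighbourhood of $\PP^i$ in $\PP^{2p+2}$. Then $Q_{p+1}$ is obtained from $Q_p$ by attaching a handle along a $p$-sphere $\Sigma_0$ of the connected manifold $\partial Q_p$. This manifold is an $S^{p+1}$-bundle over $\PP^p$ and $\Sigma_0$ covers $\PP^p$ twice, so $\Sigma_0$ is null-homologous. By symmetry, so is the belt sphere. Hence $\Sigma_0$ is odd.
\end{ex}

\begin{lem}\label{susp}
Let $C\subset N$ be a submanifold of codimension two of a $G$-manifold, and let $C'\subset N$ be obtained from $C$ by an embedded surgery on a framed $p$-sphere $S$. Then $\Bl_{C'}N$ is obtained from $\Bl_CN$ by surgery on a framed $(p+1)$-sphere $\widetilde S$.

Let $i:E\to\Bl_CN$ and $\rho:E\to C$ be the inclusion and the projection of the exceptional divisor, and set $\iota=i_!\rho^*$. Then $\iota$ sends the class of $S$ to that of $\widetilde S$, and $\langle\iota\eta,\widetilde S\rangle=\langle\eta,S\rangle$. This holds in Borel cohomology and, for each sphere of the orbit, in ordinary cohomology.
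\end{lem}

\begin{proof}
In a free orbit of charts, the surgery is the passage of $C_t=\{z=0,\ |x|^2-|y|^2=t\}$, $x\in\R^{p+1}$, from $t>0$ to $t<0$. The blowings-up have equations $zv=(|x|^2-|y|^2-t)w$, with $[v:w]\in\PP^1$. On their union, the function $t$ has a single critical point. It lies in the chart $w=1$, where $t=|x|^2-|y|^2-zv$, so it is nondegenerate with vanishing sphere
$$\widetilde S=\{y=0,\ v=-z,\ |x|^2+z^2=t\}.$$
This sphere meets $E$ transversally along a sphere which $\rho$ identifies with $S$, and its image in $N$ is null-homotopic. The formulae follow, because the cohomology of $\Bl_CN$ is the direct sum of that of $N$ and of the image of $\iota$, and $\rho_!i^*\iota$ is the identity.
\end{proof}

\section{Blow-up classification of actions of order two and three}\label{secclass}

\subsection{Statement and first reductions}

For $|G|=2$, let $Z_h$ be the antipodal $h$-sphere. For $|G|=3$, let $Z_0=G$ and let $Z_1$ be the circle with its action by rotations. Set $Z_{h,n}=Z_h\times S^{n-h}$ for $h<n$, and $Z_{n,n}=Z_n$.

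\begin{theo}\label{blowclass}
Let $M$ be a connected $G$-manifold of dimension $n\geq1$ with a nontrivial action.
\begin{enumerate}
\item If $|G|=2$ and the action is free of height $h$, then $M\sim Z_{h,n}$.
\item If $|G|=2$ and the action has a fixed point, then $M\sim R_n$.
\item If $|G|=3$, then $M\sim Z_{1,n}$. If $M$ is free, the equivalence passes through free actions only.
\end{enumerate}
\end{theo}

The case $n=1$ is clear. In the rest of this section, \emph{we assume that $n\geq2$ and that the theorem holds in smaller dimensions}. When $|G|=3$, blowing up $M^G$ makes the action free, so we consider only free actions of this group; all our constructions preserve freeness. When $|G|=2$, freeness is preserved by any equivalence, and blowing up $M^G$ makes it a hypersurface.

\begin{lem}\label{pointed}
Let $|G|=2$, let $M$ be connected of dimension $m\geq2$, and let $x$ be a point at which $M^G$ is a hypersurface. Then $M\#R_m\sim M$ away from $x$. If $M\sim R_m$, there is such an equivalence away from $x$.
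\end{lem}

\begin{proof}
Perform the connected sum close to another point $y$ of the hypersurface. Since $R_m\#R_m=S^{m-1}\times R_1$, we get $M\#R_m=M\#_y(S^{m-1}\times R_1)$, and lemma \ref{elem} (2) applies.

For the second assertion, theorem \ref{mik} and lemma \ref{ambient} allow us to assume that the component of $M^G$ through $x$ is a sphere with a product normal bundle. Then $M=M_1\#R$, where $R$ is a copy of $R_m$ containing $x$. Away from $x$, we have
$$M\sim M_1\#R\#R_m\cong M\#R\sim R_m\#R\sim R.\qedhere$$
\end{proof}

\subsection{Surgery on a sphere which has a dual}

\begin{lem}\label{cohom}
Let $|G|=2$, let $S\subset M$ be a framed $p$-sphere with $p\geq1$, and let $j\geq1$.
\begin{enumerate}
\item If $s\notin a^jH^*_G(M)$, or if some class $y$ satisfies $a^jy=0$ and $\langle y,S\rangle=1$, then $S$ has a dual of height $<j$.
\item Suppose that $S$ has a dual, that $s=a^j\eta$ and that $\langle\eta,S\rangle=0$. Then there is $\eta'\in H_G^*(M_S)$ which agrees with $\eta$ on $M\setminus S$ and satisfies $a^j\eta'=0$.
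\item If $M$ is free and $s=a^j\eta$, then $\langle\eta,S\rangle=0$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Up to homotopy, the closed manifold $P=(M\times Z_{j-1})/G$ is a sphere bundle $\pi$ over the Borel construction of $M$, with Euler class $a^j$. In the first case, the Gysin sequence gives $\pi^*s\neq0$. In the second, it gives $y=\pi_!z$, and $\int_Pz\,\pi^*s=\langle y,S\rangle=1$. So in both cases some cycle of $P$ has intersection number one with $(S\times Z_{j-1})/G$. This yields a dual of $S$ which maps to $Z_{j-1}$.

2. Let $V$ be the trace of the surgery. The group $H^*_G(V,M)$ is $\Z_2$, in degree $p+1$, and the connecting map is $\langle\,\cdot\,,S\rangle$. This map is nonzero on the class of a dual. So $H^*_G(V)\to H^*_G(M)$ is injective, and $\eta$ extends to a class $\eta_V$. The class of the core of the handle restricts to $s$ on $M$, so it equals $a^j\eta_V$. It vanishes on $M_S$, and we take $\eta'=\eta_{V|M_S}$.

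3. We may assume that $\eta$ has degree $p$. Applying the total Steenrod square to $a^{j+1}\eta=0$ gives $a^{j+1}Sq(\eta)=0$, so that $Sq(s)=a^jSq(\eta)$. Hence $s\eta=a^j\eta^2=Sq^p(s)$. This vanishes because the normal bundle of $S/G$ is trivial.
\end{proof}

When $|G|=3$, we have $H_*(M)=H_*(M/G)\oplus H_*(M/G;\F_4)$, and the substitute for the first point is:
\begin{equation}\label{three}
\text{if both components of $[S^p]$ are nonzero, then $S$ has a dual of height $0$.}
\end{equation}
Indeed, the three translates of $[S^p]$ are then linearly independent, so some cycle of $M$ has intersection numbers $1,0,0$ with them.

The next lemma provides models for the one case which needs a separate treatment.

\begin{lem}\label{model}
Suppose that $n=2p+j$ with $p,j\geq1$, and that $j=1$ if $|G|=3$. There is a framed $p$-sphere $S_0$ in a connected $n$-dimensional $G$-manifold $P$ with the following properties.
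\begin{itemize}
\item If $|G|=2$, then $P\sim P_{S_0}\sim R_n$, and the class of $S_0$ is $a^j\eta_0$ with $\langle\eta_0,S_0\rangle=1$.
\item If $|G|=3$, then $P\sim P_{S_0}\sim Z_{1,n}$. The sphere $S_0/G$ is nonzero in $H_p(P/G)$, and is null-homologous and odd with coefficients in $\F_4$.
\end{itemize}
\end{lem}

\begin{proof}
We first obtain the homological properties for $p=0$, in a manifold $C$ of dimension $j$ with two components. The framed $0$-sphere consists of one free orbit in each component. If $|G|=2$, take $C=Z_j\sqcup R_j$ and let $\eta_0$ be the unit of $H^*_G(Z_j)$. A free orbit of $R_j$ has class zero, since it can be deformed to a fixed point counted twice. If $|G|=3$, take $C=Z_1\sqcup Z_1$ and choose the framing so that the surgery gives a connected curve. Homology with coefficients in $\F_4$ then vanishes both before and after the surgery.

Let $N$ be the double of the trace of the surgery; it is connected. The surgery is embedded in $N\times S^1$, in codimension two. Replace $C$ by $\Bl_C(N\times S^1)$ and the sphere by the one given by lemma \ref{susp}. The homological properties are preserved. For $|G|=3$, we apply that lemma to the belt sphere as well, recalling that a null-homologous sphere is odd exactly when its belt sphere is null-homologous.

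Perform this step $p$ times. The resulting $P$ and $P_{S_0}$ are blowings-up of $N\times S^1$, with $\dim N=n-1$. By induction $N\sim R_{n-1}$, respectively $N\sim Z_{1,n-1}$, and lemma \ref{elem} (2) concludes.
\end{proof}

\begin{prop}\label{key}
Let $M$ be connected of dimension $n$ and let $S$ be a framed $p$-sphere, with $p\geq1$. If $S$ has a dual of height $j<q=n-p$, then $M\sim M_S$.
\end{prop}

\begin{proof}
We use induction on $j$, for all $M$ and $p$. The case $j=0$ is proposition \ref{zero}. Let $j\geq1$ and $r=q-j\geq1$.

\emph{Step 1: a standard configuration.} By lemma \ref{embed}, theorem \ref{blowclass} in dimension $q$ and lemma \ref{ambient}, we may assume that the dual is an embedded $Y=Z_j\times S^r$ with trivial normal bundle. Choose a section $Z_j\times\{e\}$ which misses $S$. It has a neighbourhood $Z_j\times D^{r+p}$ meeting $Y$ along $Z_j\times D^r$. Replace the pair $(D^{r+p},D^r)$ by its connected sum with $(S^r\times S^p,S^r\times\mathrm{pt})$. By lemma \ref{elem} (2), this is an equivalence away from $S$.

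Now $M$ contains, besides $Y$, a submanifold $Y^*=Z_j\times S^p$ with trivial normal bundle, which misses $S$ and meets $Y$ transversally along a section. Choose orbits of fibres $T=G\times S^r\subset Y$ and $A=G\times S^p\subset Y^*$, with their product framings, so that $S$, $T$ and $A$ are disjoint. They have codimension at least two, so surgeries on them preserve connectedness. We aim at the chain
\begin{equation}\label{chain}
M\sim M_A\sim M_{A,T}\sim M_T\sim M_{S,T}\sim M_S.
\end{equation}

\emph{Step 2: the first four equivalences.} Surgery on $T$ transforms $Y$ into a submanifold of $M_T$ whose quotient is the boundary of $(Z_j/G\setminus\text{open disc})\times D^{r+1}$. This submanifold has height $<j$, and it is dual both to $A$ and to $S$. In the same way, $Y^*$ gives a dual of $T$ of height $<j$ in $M_A$. The three middle equivalences follow by induction.

Fibrewise surgery on the whole family $Y^*$ undoes the last modification of step 1, so its result is equivalent to $M$. The standard handle decomposition of $Z_j/G\cong\PP^j$ decomposes it into surgeries on framed spheres $A=A_0,A_1,\ldots,A_j$, where $\dim A_i=p+i$. There is a linear subspace $\PP^{j-i}$ which misses the handles of index $<i$ and meets the core of the $i$-handle once. The part of $Y$ above it is a dual of $A_i$ of height $j-i$, while $A_i$ has codimension $r+j-i$. By induction, the surgeries on $A_1,\ldots,A_j$ are equivalences. Hence $M_A\sim M$.

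\emph{Step 3: the even case.} If $S$ has a dual of height $<j$, we are done. Otherwise, by lemma \ref{cohom} (1) and (\ref{three}), either $|G|=2$ and $s=a^j\eta$, or $|G|=3$ and $S/G$ is null-homologous with coefficients in $\F_4$. Suppose first that $\langle\eta,S\rangle=0$, respectively that $S/G$ is even. We show that $T$ has a dual of height $<j$ in $M_S$, which gives the last equivalence of (\ref{chain}).

If $|G|=2$, we have $\langle\eta,T\rangle=\int_{Y/G}a^j\eta=\int_{Y/G}s=1$. So the class $\eta'$ of lemma \ref{cohom} (2) satisfies the hypothesis of lemma \ref{cohom} (1) for $T$.

If $|G|=3$, the class of $T/G$ in $H_r(M_S/G)$ is nonzero because of $Y^*$. Remove from $Y/G=S^1\times S^r$ a disc around its intersection point with $S/G$ and cut along $T/G$. This shows that, with coefficients in $\F_4$, the class of the belt sphere of $S/G$ is a multiple of that of $T/G$. The former is nonzero since $S/G$ is even. So (\ref{three}) applies to $T$.

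\emph{Step 4: the odd case.} In the remaining case $n=2p+j$. If $|G|=2$, then $M$ has a fixed point by lemma \ref{cohom} (3). Take $(P,S_0)$ as in lemma \ref{model}. By lemma \ref{pointed}, respectively remark \ref{slide}, we have $M\#P\sim M$ and $M_S\#P_{S_0}\sim M_S$.

Form the sum $M\#P$ close to $S$ and away from $Y\cup Y^*$, and slide $S$ over $S_0$. The resulting sphere $S'$ still has $Y$ as a dual. If $|G|=2$, extend $\eta$ and $\eta_0$ by zero to $M\#P$, which is possible because their degrees are positive. The class of $S'$ is $a^j(\eta+\eta_0)$, with
$$\langle\eta+\eta_0,S'\rangle=0,\qquad\langle\eta+\eta_0,S_0\rangle=1.$$
If $|G|=3$, then $S'/G$ is even by lemma \ref{double}. In both cases, steps 2 and 3 give $M\#P\sim(M\#P)_{S'}$.

In this last manifold, $S_0$ has a dual of height $<j$. For $|G|=2$, this follows from lemma \ref{cohom} (2) and (1). For $|G|=3$, the class of $S_0/G$ is nonzero with coefficients in $\F_4$ by lemma \ref{double}. It is also nonzero with coefficients in $\Z_2$, because $S/G$ and $S_0/G$ are independent in $H_p((M\#P)/G)$; so (\ref{three}) applies. By induction,
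$$(M\#P)_{S'}\sim(M\#P)_{S',S_0}=M_S\#P_{S_0}.\qedhere$$
\end{proof}

\begin{cor}\label{null}
Let $S\subset M$ be a framed sphere, with $M$ and $M_S$ connected of dimension $n$, such that $S/G$ is null-homologous in the free part of $M/G$. If $|G|=2$ and $M$ is free, suppose moreover that $M$ and $M_S$ have the same height $h$ and that $a^{h+1}$ vanishes on the trace of the surgery. Then $M\sim M_S$.
\end{cor}

\begin{proof}
Consider first a surgery between connected $G$-manifolds on a sphere of positive dimension and codimension $d$ which has a dual. We claim that it is an equivalence, unless $|G|=2$, the action is free and the surgery lowers the height. By proposition \ref{key}, we may suppose that there is no dual of height $<d$. For $|G|=3$ this is impossible: it forces $d=1$, and then the complement of the sphere is connected, which provides a dual of height $0$. For $|G|=2$, lemma \ref{cohom} (1) shows that the class of the sphere is $a^d\neq0$. Then $a^{d+1}=0$, so the action is free of height $d$. By lemma \ref{cohom} (2) with $\eta=1$, the class $a^d$ vanishes after the surgery. The claim is proved.

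As $M_S$ is connected, $p\leq n-2$. If $S/G$ is even, we apply the claim to the belt sphere. If it is odd, we apply lemma \ref{double} with the sphere $\Sigma_0\subset N_0=\partial Q_p$ of example \ref{quadric}. We obtain a $G$-manifold $M_1$ from which both $M\#(G\times N_0)$ and $M_S\#(G\times(N_0)_{\Sigma_0})$ arise by surgery on a sphere having a dual. Since $M_1$ maps to the trace of the surgery on $S$, neither surgery lowers the height. The claim and lemma \ref{elem} (1) conclude.
\end{proof}

\subsection{Free actions}

\begin{proof}[Proof of theorem \ref{blowclass} (1) and (3)]
A connected free bordism between connected free $G$-manifolds of dimension $n$ has a handle decomposition, ordered by index, without handles of index $0$ or $n+1$. All its levels are connected. In each surgery, either the attaching sphere or the belt sphere is null-homologous in the quotient. So the two ends are equivalent by corollary \ref{null}, provided that the condition on heights holds. It does if the bordism maps to a connected free $G$-manifold of dimension $n$ and height $h$, with degree one on the quotient of one end. Indeed, all the levels then have degree one, hence height $h$.

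Let $|G|=3$. Since $BG$ has the mod $2$ homology of a point, its unoriented bordism is that of a point. So $M$ is freely bordant to $Z_{1,n}\#(G\times M/G)$, which is equivalent to $Z_{1,n}$.

Let $|G|=2$. We first show that $\Gamma\sim M$ for every map $\Gamma\to M$ of connected free $G$-manifolds which has degree one on the quotients. The bordism of $M/G$ is a free module over the unoriented bordism ring, on any lift of a homology basis (\cite{CF}, section 17). So $\Gamma$ is bordant over $M$ to a connected sum of $M$ with products $N_i\times P_i$. Here $N_i$ is a free $G$-manifold over $M$ with connected quotient, and $P_i$ is connected of dimension $d_i>0$, with the trivial action. By theorem \ref{mik}, replacing each $P_i$ by $S^{d_i}$ is an equivalence. The new sum is bordant to $M$ over $M$. Applying the first paragraph twice gives $\Gamma\sim M$.

It remains to find $\Gamma$ with such maps to both $M$ and $Z_{h,n}$. The sphere bundle $(M\times Z_h)/G\to M/G$ has Euler class $a^{h+1}=0$, so it is surjective in homology. Hence there is a map $\Gamma_1\to M\times Z_h$ whose quotient has degree one over $M/G$. If $h=n$, it also has degree one over $\PP^n$, because $a^n\neq0$. If $h<n$, choose an $h$-dimensional free $G$-manifold $N$ over $\Gamma_1$ with $\int_{N/G}a^h=1$. Map $\Gamma_1$ to a point of $S^{n-h}$ and add the component $N\times S^{n-h}\to M\times Z_h\times S^{n-h}$. The union has degree one over both quotients. Finally, make it connected by surgeries on $0$-spheres.
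\end{proof}

\subsection{Involutions with fixed points}

\begin{proof}[Proof of theorem \ref{blowclass} (2)]
Given a compact connected manifold $W$ with nonempty boundary and a double covering of $W$, let $M(W)$ be the $G$-manifold obtained by identifying the two points above each boundary point. Once $M^G$ is a hypersurface, $M$ has this form, with $W=M/G$. Take a handle decomposition of $M/G$ with one $0$-handle and no $n$-handle. Since $M(D^n)=R_n$, it suffices to prove that $M(W)\sim M(W')$ whenever $W'$ is obtained from $W$ by attaching a handle along a $p$-sphere $\Sigma\subset\partial W$, with $0\leq p\leq n-2$. The passage from $M(W)$ to $M(W')$ is a surgery on the fixed sphere $\Sigma$. Its belt sphere is $R_{n-p-1}$, whose fixed set is the belt sphere $\mu\subset\partial W'$ of the handle. There are four cases.

\emph{(i) The class of $\mu$ in $\partial W'$ is nonzero.} After blowings-up along submanifolds of $\partial W'\setminus\mu$, which we perform in $M(W')$, there is a connected fixed submanifold $Y$ of dimension $p+1$ meeting $\mu$ transversally in one point. This follows from lemma \ref{embed} applied to $\partial W'$; if $p=n-2$, take a component of $\partial W'$. By theorem \ref{mik} and lemma \ref{ambient}, we may assume that $Y$ is a sphere with a product normal bundle. As in proposition \ref{zero}, the surgery is now a connected sum at a fixed point with $S^{p+1}\times R_{n-p-1}$. Lemma \ref{elem} (2) applies.

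\emph{(ii) The class of $\Sigma$ in $W$ is nonzero.} Then $p\geq1$, and $\Sigma$ has a dual in the double of $W$, considered without action. Apply lemma \ref{embed} with $F=\partial W$. By transversality, the centres define invariant centres in $M(W)$. The dual gives a connected submanifold $Y$ of dimension $n-p$ of the blown-up $G$-manifold, which meets $\Sigma$ transversally in a single fixed point $x$. The stabilizers act trivially on its normal bundle. By induction and lemma \ref{pointed}, $Y\sim R_{n-p}$ away from $x$. After applying lemma \ref{ambient}, the surgery consists in removing a summand $S^p\times R_{n-p}$ attached at a fixed point. Lemma \ref{elem} (2) applies again.

\emph{(iii) The class of $\Sigma$ is nonzero in $\partial W$ and zero in $W$.} Let $W''$ be the result of surgery on a copy of $\Sigma$ pushed into the interior of $W$. By corollary \ref{null}, $M(W)\sim M(W'')$. But $W''$ is also obtained from $W'$ by attaching a handle along $\mu$: the union of the two handles is the piece $D^{p+1}\times S^{n-p-1}$ glued in by the surgery. The belt sphere of this second handle is $\Sigma\subset\partial W''=\partial W$. So $M(W')\sim M(W'')$ by (i).

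\emph{(iv) The sphere $\Sigma$ is null-homologous and odd in $\partial W$.} Then $n=2p+2$. Equip the manifolds $Q_p$ and $Q_{p+1}$ of example \ref{quadric} with the covering induced by $S^n\to\PP^n$. Then $M(Q_p)$ and $M(Q_{p+1})$ are quadrics as in lemma \ref{elem} (3). By lemma \ref{pointed}, we may replace $W$ and $W'$ by their boundary connected sums with $Q_p$ and $Q_{p+1}$ respectively. By lemma \ref{double}, these differ by two handles. The first falls under (i), and the second under (ii) or (iii).
\end{proof}

\section{Complete invariants for the groups of order two and three}\label{secinv}

For $|G|=2$, let $\varepsilon=[\sigma\setminus\{0\}]$.

\begin{theo}\label{complete}
Let $|G|=2$ or $3$, and let $X$, $X'$ be $G$-$\AS$-sets. The following are equivalent:
\begin{enumerate}
\item there is an $\AS$-bijection between $X$ and $X'$;
\item $[X]=[X']$ in $K^G$;
\item $\beta(X^G)=\beta(X'^G)$ and
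$$\begin{cases}\beta(X\times Z_j;G)=\beta(X'\times Z_j;G)\text{ for all }j\geq0&\text{if }|G|=2,\\
\beta(X)=\beta(X')\text{ and }\beta(X;G)=\beta(X';G)&\text{if }|G|=3.\end{cases}$$
\end{enumerate}
Moreover, $K^G$ is a free $\Z[\LL]$-module. A basis is $1,\varepsilon,[Z_0],[Z_1],[Z_2],\ldots$ if $|G|=2$, and $1,[Z_0],[Z_1]$ if $|G|=3$.
\end{theo}

\begin{proof}
Call \emph{standard} the products of an affine space, with the trivial action, by one of the sets in the proposed basis. An orbit of components of a smooth model is either of the form $G\times P$ or connected. By theorems \ref{mik} and \ref{blowclass}, every $G$-$\AS$-set of dimension $n$ is therefore generically isomorphic to a disjoint union of standard sets of dimension $n$. By induction, its class is the class of this union plus a combination of standard sets of smaller dimension.

The invariants in (3) are additive, and multiplication by $\LL$ multiplies them by $u$ (\cite{P1}, Theorem 5.12, Corollary 5.14 and Proposition 6.1). We show that they determine the coefficients of any $\Z[\LL]$-linear combination of the proposed basis. The coefficient of $1$ is given by $\beta(X^G)$.

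If $|G|=3$, the pair $(\beta,\beta(\,\cdot\,;G))$ takes the independent values $(3,1)$ on $Z_0$ and $(1+u,1+u)$ on $Z_1$.

If $|G|=2$, set $B_j=\beta(\,\cdot\times Z_j;G)$ and $B_{-1}=0$. For $h\leq j$, the quotient $(Z_h\times Z_j)/G$ is an $S^j$-bundle with a section over $\PP^h$. Likewise $(R_1\times Z_j)/G$ is a circle bundle with a section over $\PP^j$. Hence
$$B_j(Z_h)=\big(1+u+\cdots+u^{\min(h,j)}\big)\big(1+u^{\max(h,j)}\big),\qquad B_j(\varepsilon)=u^{j+1}-1.$$
The combination $B_{j+1}-(1+u)B_j+uB_{j-1}$ vanishes on $\varepsilon$ and on $Z_h$ for $h\neq j$, and takes the value $-u^j(1+u)$ on $Z_j$. This determines the coefficients of the $[Z_j]$, and then that of $\varepsilon$.

We have proved the assertion on the basis and the equivalence of (2) and (3). Clearly (1) implies (2). Assume (2). The expansion of $[X]$ determines $n=\dim X$ and the multiplicities of the standard sets of dimension $n$, so $X$ and $X'$ are generically isomorphic. Take an $\AS$-bijection $X\setminus X_0\to X'\setminus X'_0$ with $\dim X_0,\dim X'_0<n$. Then $[X_0]=[X'_0]$, and (1) follows by induction on $n$.
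\end{proof}

\begin{rem}
Comparing invariants gives the multiplication of $K^G$. For $h\leq j$, we have $[Z_h][Z_j]=(1+\LL^j)[Z_h]$, except that $[Z_0]^2=3[Z_0]$ when $|G|=3$. For $|G|=2$, we also have $\varepsilon^2=(\LL-1)\varepsilon$ and $\varepsilon[Z_h]=(\LL-1)[Z_h]$. In this case $K^G$ has infinite rank over $\Z[\LL]$, so finitely many $B_j$ never suffice.
\end{rem}

\section{The groups of order at least four}\label{secneg}

A \emph{counterexample} will mean a pair of $G$-$\AS$-sets which have the same class in $K^G$ and are not related by an $\AS$-bijection. We give three constructions.

\subsection{Cyclic groups of odd order}

\begin{prop}\label{cyclic}
If $G$ is cyclic of odd order $m\geq5$, there is a counterexample.
\end{prop}

\begin{proof}
For a generator $g$, let $C_g$ be the circle on which $g$ acts by the rotation of angle $2\pi/m$. Set $y=[C_g]-[C_{g^2}]$. For $k\geq2$, the manifold $(C_g\times S^k)\#(C_{g^2}\times S^k)$ is obtained from either summand by adding an orbit of tubes. By remark \ref{slide}, $(1+\LL^k)y\in\Lambda$. This element is zero since $\beta(y)=0$. The cases $k=2,3$ give $\LL y=y$ and then $2y=0$.

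So $C_g\sqcup C_g$ and $C_{g^2}\sqcup C_{g^2}$ have the same class. By lemma \ref{fibres}, an $\AS$-bijection between them would give an equivariant homeomorphism $C_g\to C_{g^2}$. There is none, because $g^2\neq g^{\pm1}$.
\end{proof}

\subsection{Relations between permutation modules}

The two other constructions use blowings-up of surfaces in four-manifolds. Let $D\subset M$ have codimension two, with the stabilizers acting trivially on the fibres of its normal bundle. This bundle is spanned by finitely many invariant Nash sections, so its projectivization is a product over each piece of a finite partition of $D$ into invariant $\AS$-sets. Therefore
\begin{equation}\label{blowformula}
[\Bl_DM]=[M]+\LL[D].
\end{equation}

\begin{lem}\label{circles}
Let $M$ be a $G$-manifold of dimension four. Modulo $\Lambda$, the class of the result of surgeries on disjoint framed circles depends only on the $\Z_2[G]$-submodule of $H_1(M)$ which they generate.
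\end{lem}

\begin{proof}
Two families generating the same submodule can be made disjoint. After the surgeries on one family, the circles of the other are null-homologous. By general position, a parallel copy of such a circle bounds a singular surface missing all the remaining circles. So its belt sphere has a dual of height $0$, and the surgery does not change the class modulo $\Lambda$ by proposition \ref{zero}. Hence each family gives the same class as their union.
\end{proof}

Let $O_2(G)$ be the largest normal $2$-subgroup of $G$.

\begin{prop}\label{brauer}
If $G/O_2(G)$ is not cyclic, there is a counterexample.
\end{prop}

\begin{proof}
By Conlon's theorem (\cite{CR}, \S81B), two finite $G$-sets $I$, $J$ satisfy $\Z_2[I]\cong\Z_2[J]$ as soon as $|I^H|=|J^H|$ for all subgroups $H$ with $H/O_2(H)$ cyclic. The table of marks of $G$ is invertible over $\mathbb{Q}$. So we can choose $I$ and $J$ with $|I^G|\neq|J^G|$ and an isomorphism $\theta:\Z_2[I]\to\Z_2[J]$. Let $w$ denote the sum of the coefficients. Adding a fixed point to both sets and replacing $\theta$ by $(v,c)\mapsto(\theta v,\,c+w(v)+w(\theta v))$, we may assume that $\theta$ preserves $w$.

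Let $M$ be the universal covering of a closed orientable four-manifold with fundamental group $G$. Let $M_r$ be its blowing-up along $r$ orbits of small unknotted $2$-spheres. Each sphere contributes a connected summand which is the nonorientable $S^3$-bundle over the circle. Thus $H_1(M_r)=\Z_2[G]^r$, with basis the fibres $e_1,\ldots,e_r$ of the exceptional divisors, and the orientation character is $w$. For a submodule $R\subset\ker w$, let $\psi(R)\in K^G/\Lambda$ be the class given by lemma \ref{circles}.

We claim that $\psi(R)$ depends only on the module $\Z_2[G]^r/R$ equipped with $w$. Given two presentations $R\subset\Z_2[G]^r$ and $R'\subset\Z_2[G]^{r'}$ of the same pair, let $R''\subset\Z_2[G]^{r+r'}$ be the kernel of the sum of the two projections. It is generated by $R$ and by elements $e_{r+i}+v_i$, $1\leq i\leq r'$, with $v_i\in\Z_2[G]^r$. Such an element is represented by a framed circle which runs once through the corresponding new summand and misses the other new ones. Surgery on it cancels this summand. So $\psi(R'')=\psi(R)$, and by symmetry $\psi(R'')=\psi(R')$.

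Write $I=\bigsqcup_{i=1}^rG/H_i$. For each $h\neq1$ in $H_i$, join the $i$-th sphere to its translate by $h$ with a tube, and add the translates of these tubes. We obtain a surface $D_I\subset M$ whose $G$-set of components is $I$. By lemma \ref{susp}, $\Bl_{D_I}M$ is obtained from $M_r$ by surgeries on circles of classes $(1+h)e_i$. These relations present $\Z_2[I]$. The claim and (\ref{blowformula}) give
$$\LL[D_I]-\LL[D_J]=f(\LL)[G]$$
for a polynomial $f$, of degree $\leq3$ as one sees by applying $\beta$.

Adding suitable sets $G\times\R^i$, $i\leq3$, to $D_I\times\R$ and $D_J\times\R$ gives two sets with the same class. The components of their smooth models form the $G$-sets $I$ and $J$, up to free orbits. Since $|I^G|\neq|J^G|$, they are not generically isomorphic.
\end{proof}

\subsection{Fixed circles of an involution}

\begin{prop}\label{walls}
If $G$ contains an involution $t$ whose centralizer has order $>2$, there is a counterexample.
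\end{prop}

\begin{proof}
Consider $G$-manifolds $\Sigma$ of dimension two in which all stabilizers have order $\leq2$. Let $\kappa(\Sigma)$ be the number of orbits of circles which are components of the non-free locus and have a setwise stabilizer of order $>2$. This number is invariant under generic isomorphisms of such surfaces. Indeed, it suffices to consider a map as in lemma \ref{fibres}, which is bijective over the complement of a finite set. It cannot contract one of these circles, since no point has a stabilizer of order $>2$. So it matches them bijectively.

\emph{The relation.} Let $g\notin\langle t\rangle$ commute with $t$, and set
$$C=G\times_{\Z\times\langle t\rangle}(\R\times R_1),$$
where $\Z$ acts on $\R$ by translations and maps to $G$ by $1\mapsto g$. All stabilizers have order $\leq2$, the quotient is connected and $\kappa(C)=2$.

Take six points $p_1,\ldots,p_6\in S^2$. Copies $C\times\{p_i\}$ and $C\times\{p_j\}$ can be joined in $C\times S^2$ by an orbit of tubes along $\{c\}\times\text{arc}$. We take the points $c$ in a small free disc of $C$. Let $D$ be obtained by joining the pairs $12,23,34,45$, and $D'$ by joining $12,23,45,56$. Each has two orbits of components. Their values of $\kappa$ are $10$ and $2$ for $D$, and $6$ and $6$ for $D'$.

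Let $N$ be the blowing-up of $S^2$ at the six points. The exceptional curves $e_i$ form an orthonormal basis of $H_1(N)$; let $e$ be their sum. By lemma \ref{susp}, the blowings-up of $C\times S^2$ along $D$ and $D'$ are obtained from $C\times N$ by surgeries on circles of classes $\{c\}\times(e_i+e_j)$. The classes $e_i+e_j$ span $\langle e,e_6\rangle^\perp$ in the first case and $\langle e,e_1+e_2+e_3\rangle^\perp$ in the second. The Dehn twist of $N$ along a curve of class $e_1+e_2+e_3+e_6$ exchanges these subspaces. By lemma \ref{circles} and (\ref{blowformula}), $\LL([D]-[D'])\in\Lambda$. The surfaces $D$ and $D'$ have the same number of components and the same Euler characteristic, so $\beta(D)=\beta(D')$. Hence $X=D\times\R$ and $X'=D'\times\R$ have the same class.

\emph{Contracted surfaces.} Let $D_0\subset D$ be the orbit of components with $\kappa=10$. For a $G$-$\AS$-set $A$ of dimension $\leq2$, let $\tau(A)$ be the number of orbits of two-dimensional components of its smooth model which are generically isomorphic to $D_0$. This number is additive and invariant under $\AS$-bijections.

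Let $M$ be $D\times\PP^1$ or $D'\times\PP^1$, and let $f:\Gamma\to M$ be a regular map of smooth models which is a generic isomorphism. By lemma \ref{fibres}, it is bijective over the complement of a set $B$ of dimension $\leq1$. We claim that $\tau(f^{-1}(B))=0$.

The morphism of projective varieties underlying $f$ contracts finitely many divisors, and they induce divisorial valuations on the function field of the target. By Zariski's lemma (\cite{KM}, Lemma 2.45) and equivariant principalization, there is a sequence $M_1\to M$ of equivariant blowings-up with smooth centres on which these valuations are centred on divisors. Resolve the indeterminacy of $\Gamma\dashrightarrow M_1$ and apply lemma \ref{fibres}. This shows that $f^{-1}(B)$, outside a subset of dimension $\leq1$, is in $\AS$-bijection with a part of the exceptional locus of $M_1\to M$.

It is therefore enough to check that $\kappa\leq2$ for each orbit of components of an exceptional divisor $\PP(\nu)$. A circle counted by $\kappa$ cannot lie in a fibre, because stabilizers on the centre have order $\leq2$. So the corresponding component of the centre is a circle, fixed pointwise by a unique involution. This involution acts nontrivially on the fibres $\PP^1$, with two fixed points in each. Hence $\kappa\leq2$, and the claim follows.

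\emph{Conclusion.} Suppose that $\varphi:X\to X'$ is an $\AS$-bijection, and let $\Gamma$ be a smooth model of its graph. Choose an invariant $\AS$-subset $\Delta\subset\Gamma$ of dimension $\leq2$ whose complement embeds in the graph, and let $U\subset X$ be the image of this complement. By the claim,
$$\tau(\Delta)=\tau\big((D\times\PP^1)\setminus U\big)=\tau(X\setminus U)+\tau(D).$$
In the same way, $\tau(\Delta)=\tau(X'\setminus\varphi(U))+\tau(D')$. As $\varphi$ identifies $X\setminus U$ with $X'\setminus\varphi(U)$, we get $\tau(D)=\tau(D')$. But $\tau(D)=1$ and $\tau(D')=0$.
\end{proof}

\subsection{Conclusion}

\begin{theo}\label{main}
For a finite group $G$, the following are equivalent:
\begin{enumerate}
\item any two $G$-$\AS$-sets on which all additive invariants agree are related by an equivariant bijection with $\AS$-graph;
\item $|G|\leq3$.
\end{enumerate}
\end{theo}

\begin{proof}
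The trivial group is treated in \cite{F3}, and the groups of order $2$ and $3$ in theorem \ref{complete}. Let $|G|\geq4$ and suppose that proposition \ref{walls} does not apply. Then a Sylow $2$-subgroup has order $\leq2$ and there is no central involution, so $O_2(G)$ is trivial. If $G$ is not cyclic, proposition \ref{brauer} applies. Otherwise $G$ is cyclic of odd order $\geq5$, and proposition \ref{cyclic} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} S. Akbulut, H. King, \emph{Rational structures on 3-manifolds}, Pacific J. Math. 150 (1991), 201--214.
\bibitem{BeM} R. Benedetti, A. Marin, \emph{D\'echirures de vari\'et\'es de dimension trois et la conjecture de Nash de rationalit\'e en dimension trois}, Comment. Math. Helv. 67 (1992), 514--545.
\bibitem{BM} E. Bierstone, P. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997), 207--302.
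\bibitem{Bo} L. Borisov, \emph{The class of the affine line is a zero divisor in the Grothendieck ring}, J. Algebraic Geom. 27 (2018), 203--209.
\bibitem{CF} P. Conner, E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.
\bibitem{CR} C. Curtis, I. Reiner, \emph{Methods of representation theory}, vol. II, Wiley, 1987.
\bibitem{F1} G. Fichou, \emph{Motivic invariants of arc-symmetric sets and blow-Nash equivalence}, Compos. Math. 141 (2005), 655--688.
\bibitem{F2} G. Fichou, \emph{Equivariant virtual Betti numbers}, Ann. Inst. Fourier 58 (2008), 1--27.
\bibitem{F3} G. Fichou, \emph{On relative Grothendieck rings and algebraically constructible functions}, arXiv:1703.09915.
\bibitem{Ka} T. Kawakami, \emph{Nash $G$ manifold structures of compact or compactifiable $C^\infty G$ manifolds}, J. Math. Soc. Japan 48 (1996), 321--331.
\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
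\bibitem{Ku} K. Kurdyka, \emph{Ensembles semi-alg\'ebriques sym\'etriques par arcs}, Math. Ann. 282 (1988), 445--462.
\bibitem{KP} K. Kurdyka, A. Parusi\'nski, \emph{Arc-symmetric sets and arc-analytic mappings}, Panor. Synth\`eses 24 (2007), 33--67.
\bibitem{LL} M. Larsen, V. Lunts, \emph{Motivic measures and stable birational geometry}, Mosc. Math. J. 3 (2003), 85--95.
\bibitem{LS} Q. Liu, J. Sebag, \emph{The Grothendieck ring of varieties and piecewise isomorphisms}, Math. Z. 265 (2010), 321--342.
\bibitem{MP1} C. McCrory, A. Parusi\'nski, \emph{Virtual Betti numbers of real algebraic varieties}, C. R. Math. Acad. Sci. Paris 336 (2003), 763--768.
\bibitem{MP2} C. McCrory, A. Parusi\'nski, \emph{The weight filtration for real algebraic varieties}, in Topology of stratified spaces, MSRI Publ. 58 (2011), 121--160.
\bibitem{Mi} G. Mikhalkin, \emph{Blowup equivalence of smooth closed manifolds}, Topology 36 (1997), 287--299.
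\bibitem{P1} F. Priziac, \emph{Quotients and invariants of $\mathcal{AS}$-sets equipped with a finite group action}, arXiv:1903.04790.
\bibitem{P2} F. Priziac, \emph{Quotients of real algebraic sets and $\mathcal{AS}$-sets equipped with a linearizable compact group action}, arXiv:2607.05982.
\end{thebibliography}

\end{document}
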